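\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bbc}{\overline{c}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title[Spectral stability of degenerate Nagumo fronts]{A short proof of spectral
stability for monotone diffusion-degenerate Nagumo fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary proof of a theorem of Leyva, L\'opez R\'{\i}os and
Plaza: for Nagumo equations whose diffusivity vanishes at zero, the monotone fronts
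joining the degenerate state to the unstable one are spectrally stable in an
exponentially weighted $L^2$ space. We multiply the weight by a factor, bounded above
and below, which makes the linearized operator symmetric on a long interval. The
spectrum is unchanged, and in the new norm one energy estimate bounds all of it. The
proof needs no partition of the spectrum, no Fredholm theory, no compactness argument,
and no decay rates for the front or for eigenfunctions. It also gives the exact
interval of stabilizing weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the stability of traveling fronts of the equation
\begin{equation}
\label{RD}
u_t = (D(u)u_x)_x + f(u), \qquad x\in\R,\quad t>0,
\end{equation}
in which the diffusivity is \emph{degenerate} at zero,
\begin{equation}
\label{hypD}
D\in C^2([0,1];\R), \qquad D(0)=0, \qquad D'>0 \ \text{ on } [0,1],
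\end{equation}
and the reaction is of \emph{Nagumo type}: for some $\alpha\in(0,1)$,
\begin{equation}
\label{hypf}
\begin{aligned}
&f\in C^1([0,1];\R), &\quad& f(0)=f(\alpha)=f(1)=0,\\
&f'(0),\,f'(1)<0<f'(\alpha), && f<0 \text{ on } (0,\alpha),\quad f>0 \text{ on } (\alpha,1).
\end{aligned}
\end{equation}
The model case is $D(u)=u^2+bu$ with $b>0$, and $f(u)=u(1-u)(u-\alpha)$.

The traveling waves $u=\varphi(x-ct)$ of \eqref{RD} were studied by
S\'anchez-Gardu\~no and Maini \cite{SM97}. We consider the smooth increasing fronts
from $0$ to $\alpha$. With $x$ now standing for the moving coordinate, their profiles
are the $C^2$ solutions of
\begin{equation}
\label{front}
\begin{gathered}
(D(\varphi)\varphi_x)_x+c\varphi_x+f(\varphi)=0 \quad\text{and}\quad \varphi_x>0
\quad\text{on }\R,\\
\varphi(-\infty)=0,\qquad \varphi(+\infty)=\alpha .
\end{gathered}
\end{equation}
The linearization of \eqref{RD} at such a front, in the moving frame, is
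\begin{equation}
\label{opL}
\cL u=(D(\varphi)u)_{xx}+cu_x+f'(\varphi)u .
\end{equation}
Its leading coefficient tends to zero at $-\infty$, so the usual description of the
essential spectrum by exponential dichotomies does not apply directly.

Leyva, L\'opez R\'{\i}os and Plaza \cite[Theorem 1.1]{LLP22} showed that the fronts
with speed $c>\bbc(\alpha):=2\sqrt{D(\alpha)f'(\alpha)}$ are nevertheless spectrally
stable in an exponentially weighted space. Following the work of Leyva and Plaza
\cite{LP20} on the Fisher-KPP case, they divide the spectrum into three parts. One
part is located by parabolic regularization and the stability of the Fredholm index,
another by singular sequences, and the point spectrum by an energy estimate that
depends on the asymptotics of the front and of the eigenfunctions. We know of no other
proof of their theorem. The same scheme was recently applied to stationary fronts by
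Folino \emph{et al.} \cite{FHLP25}. Other waves of degenerate Nagumo equations are
treated at the nonlinear level in \cite{Ho86,XJMY25}. Closest in spirit to the present
paper is the work of Dalibard, L\'opez-Ruiz and Perrin \cite{DLP24}, who start from
the symmetrizing weight of \cite{LP20} and modify it to obtain energy decay for porous
medium fronts of Fisher-KPP type.

The symmetrizing weight is not comparable to any exponential at the degenerate end.
Our observation is that it is only needed on a bounded interval. The argument has
three steps.
\begin{itemize}
\item We change the weight so that $\cL$ becomes symmetric on a long interval. The new
norm is equivalent to the old one, and the change can only lower the potential in the
energy form.
\item On that interval the energy form is nonpositive, because $\varphi_x$ is a
positive solution of $\cL u=0$. Far from the origin the potential is at most
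$\epsilon$. A slowly varying partition of unity joins the two bounds.
\item Since $D(\varphi)$ is bounded above, a cutoff argument turns the bound on the
form into a bound on the entire spectrum.
\end{itemize}
Each tool is classical. Weights and symmetrization for fronts go back to Sattinger
\cite{Sa76}. The use of a positive solution is Jacobi's ground state substitution,
which is also behind the energy estimates of \cite{LP20,LLP22}. The partition of unity
is the IMS localization formula, used much as in the proof of Persson's theorem
\cite[Chapter 3]{CFKS87}. The cutoff argument is adapted from Wienholtz's proof of
essential self-adjointness \cite{Wi58}. What we add is the way they are combined.
Everything needed for the theorem is proved below.

\subsection{Main result}

For $c\ge\bbc(\alpha)$, let $0<a_1\le a_2$ be the roots of the polynomial
\[
p(a):=D(\alpha)a^2-ca+f'(\alpha).
\]
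Let $L^2_a=\{u: e^{ax}u\in L^2\}$, with norm $\|e^{ax}u\|_{L^2}$. As in
\cite[Sections 3.3 and 4.1]{LLP22}, the operator $\cL$ in $L^2_a$ is the smallest
closed extension of \eqref{opL} from the domain $H^2_a=\{u:e^{ax}u\in H^2\}$.

\begin{theorem}[spectral stability]
\label{main}
Assume \eqref{hypD} and \eqref{hypf}, and let $\varphi$ be any front satisfying
\eqref{front} with speed $c\ge\bbc(\alpha)$. Then, for every $a\in[a_1,a_2]$,
\[
\sigma(\cL)_{|L^2_a}\subset\{\lambda\in\C:\Re\lambda\le0\}.
\]
In particular, the single exponent $a=\sqrt{a_1a_2}=\sqrt{f'(\alpha)/D(\alpha)}>0$
works for all these fronts, whatever their speed.
\end{theorem}

Three comments may be useful. First, this contains Theorem 1.1 of \cite{LLP22}, where
$D\in C^4$, $f\in C^3$ and $c>\bbc(\alpha)$, and where the exponent is chosen in
$(a_1,\frac12(a_1+a_2))$. Second, the conclusion fails for every $a\notin[a_1,a_2]$
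(Remark \ref{remsharp}). Third, like \cite{LLP22}, we make no claim about a spectral
gap or about nonlinear stability.

\subsection*{Plan of the paper}
Section \ref{secfront} bounds the derivatives of the front. Section \ref{secproblem}
puts $\cL$ in a form which displays the effect of a weight. Section \ref{secenergy}
proves an energy identity and two consequences of it. Section \ref{secstab} constructs
the weight and proves Theorem \ref{main}.

\subsection*{On notation}
Function spaces consist of complex-valued functions on $\R$ unless stated otherwise,
and $C^2_c$ is the space of compactly supported $C^2$ functions. Integrals without
limits are over $\R$. We write $\|\cdot\|$ for the $L^2$ norm, and
$\langle v,w\rangle=\int v\overline{w}\,dx$ whenever $v\overline{w}$ is integrable.
A front as in Theorem \ref{main} is fixed throughout, and
\[
d(x):=D(\varphi(x)),\qquad\text{so that}\quad 0<d<D(\alpha).
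\]

\section{Structure of the fronts}
\label{secfront}

We need only the following crude information about the profile.

\begin{lemma}[bounds on the derivatives]
\label{lemfront}
The profile is of class $C^3$, the functions $\varphi_x$ and $\varphi_{xx}$ are
bounded, and $\varphi_x\to0$ as $x\to\pm\infty$. Hence $d\in C^2$, the functions
$d_x$ and $d_{xx}$ are bounded, and $d_x\to0$ as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
Choose $K>0$ with $|f(u)|\le Ku$ on $[0,1]$, and let $g=d\,(c\varphi_x-K\varphi)$.
Since $d\varphi$ is increasing, \eqref{front} gives
\[
g_x=-c\big(c\varphi_x+f(\varphi)\big)-K(d\varphi)_x\le-c\,(c\varphi_x-K\varphi).
\]
Thus $g_x<0$ wherever $g>0$. If $g(x_0)>0$ at some point, it follows that
$cD(\alpha)\varphi_x\ge g\ge g(x_0)$ on $(-\infty,x_0]$, which is impossible because
$\varphi$ is bounded. Therefore $0<\varphi_x\le K\varphi/c$. Now write the profile
equation as
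\begin{equation}
\label{phixx}
d\,\varphi_{xx}=-f(\varphi)-c\varphi_x-D'(\varphi)\varphi_x^2 .
\end{equation}
The right-hand side is of class $C^1$ and is $O(\varphi)$ on $\R$, while
$d\ge(\min D')\varphi$. So $\varphi\in C^3$ and $\varphi_{xx}$ is bounded. Finally,
$\varphi_x$ is integrable and Lipschitz, so it tends to zero at $\pm\infty$.
\end{proof}

\section{The spectral problem}
\label{secproblem}

\subsection{Conjugated operators}

Given real functions $\beta\in C^1$ and $V\in C^0$ such that $\beta$, $\beta_x$ and
$V$ are bounded, we set
\begin{equation}
\label{opA}
\cA[\beta,V]\,v:=(dv_x)_x+\beta v_x+\tfrac12\beta_xv+Vv .
\end{equation}
The formal adjoint is $\cA[-\beta,V]$. It maps the dense subspace $C^2_c$ into $L^2$,
so $\cA[\beta,V]$ with domain $C^2_c$ is closable in $L^2$. By the spectrum of
$\cA[\beta,V]$ we always mean that of this closure. Starting from the domain $H^2$
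gives the same closure, because $\cA[\beta,V]:H^2\to L^2$ is bounded and $C^2_c$ is
dense in $H^2$.

Let $\theta\in C^2$ be real, with $\theta_x$ and $\theta_{xx}$ bounded. Conjugation by
$e^\theta$ replaces $\partial_x$ with $\partial_x-\theta_x$, and
\[
(\partial_x-\theta_x)\big(d\,(v_x-\theta_xv)\big)
=(dv_x)_x-2d\theta_xv_x-(d\theta_x)_xv+d\theta_x^2v .
\]
Consequently,
\begin{equation}
\label{conj}
e^{\theta}\cA[\beta,V]\,e^{-\theta}
=\cA\big[\beta-2d\theta_x,\;V+d\theta_x^2-\beta\theta_x\big].
\end{equation}

\subsection{The linearization in the weighted space}

Expanding \eqref{opL} shows that $\cL=\cA[c+d_x,\,\frac12d_{xx}+f'(\varphi)]$.
Multiplication by $e^{ax}$ maps $L^2_a$ isometrically onto $L^2$, and $H^2_a$ onto
$H^2$. Hence $\sigma(\cL)_{|L^2_a}$ is the $L^2$-spectrum of
$\cL_a:=e^{ax}\cL e^{-ax}$. By \eqref{conj}, $\cL_a=\cA[\beta_a,V_a]$ with
\[
\beta_a=c+d_x-2ad,\qquad V_a=da^2-(c+d_x)a+\tfrac12d_{xx}+f'(\varphi).
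\]

\begin{lemma}[sign of the potential at infinity]
\label{leminfty}
If $a\in[a_1,a_2]$, then $\limsup_{|x|\to\infty}V_a(x)\le0$.
\end{lemma}

\begin{proof}
By \eqref{phixx} we have $d\varphi_{xx}\le-f(\varphi)$, and so
\[
d_{xx}=D''(\varphi)\varphi_x^2+D'(\varphi)\varphi_{xx}
\le D''(\varphi)\varphi_x^2-D'(\varphi)\frac{f(\varphi)}{D(\varphi)} .
\]
By Lemma \ref{lemfront}, the last expression tends to $0$ at $+\infty$ and to $-f'(0)$
at $-\infty$. Since $d_x\to0$ at both ends,
\[
\limsup_{x\to+\infty}V_a\le p(a)\le0,\qquad
\limsup_{x\to-\infty}V_a\le-ca+\tfrac12f'(0)<0 .\qedhere
\]
\end{proof}

\section{Energy estimates}
\label{secenergy}

In this section $\cA=\cA[\beta,V]$ is any operator of the form \eqref{opA}. Its
\emph{energy form} is
\[
Q(v):=\int\big(V|v|^2-d|v_x|^2\big)\,dx,\qquad v\in C^2_c .
\]

\begin{lemma}[energy identity]
\label{lemid}
Let $w,\eta\in C^2$, with $\eta$ real, and let one of them have compact support. Then
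\begin{equation}
\label{id}
\Re\langle\cA(\eta^2w),w\rangle
=Q(\eta w)+\int\big(d\eta_x^2+\beta\eta\eta_x\big)|w|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Integrate the second order term by parts once, and use the pointwise identities
\begin{align*}
\Re\big((\eta^2w)_x\overline{w}_x\big)&=|(\eta w)_x|^2-\eta_x^2|w|^2,\\
\Re\big(\beta(\eta^2w)_x\overline{w}\big)+\tfrac12\beta_x\eta^2|w|^2
&=\tfrac12\big(\beta\eta^2|w|^2\big)_x+\beta\eta\eta_x|w|^2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}[local sign of the form]
\label{lemlocal}
Suppose that $\beta=0$ on $[-M,M]$ and that $\cA\psi=0$ for some positive
$\psi\in C^2$. Then $Q(v)\le0$ for every $v\in C^2_c$ supported in $[-M,M]$.
\end{lemma}

\begin{proof}
Since $Q(v)=Q(\Re v)+Q(\Im v)$, we may assume that $v$ is real. Let $\eta=v/\psi$. On
$[-M,M]$ the operator $\cA$ agrees with its formal adjoint, so
$\langle\cA(\eta^2\psi),\psi\rangle=\langle\eta^2\psi,\cA\psi\rangle=0$. Thus
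\eqref{id} with $w=\psi$ gives $Q(v)=-\int d\eta_x^2\psi^2\,dx\le0$.
\end{proof}

\begin{lemma}[the form bounds the spectrum]
\label{lemspec}
Let $\kappa\in\R$. If $Q(v)\le\kappa\|v\|^2$ for all $v\in C^2_c$, then
$\sigma(\cA)\subset\{\lambda\in\C:\Re\lambda\le\kappa\}$.
\end{lemma}

\begin{proof}
Let $\Re\lambda>\kappa$. Taking $\eta=1$ in \eqref{id} gives
$\Re\langle\cA v,v\rangle=Q(v)$, whence
\[
\|(\cA-\lambda)v\|\ge(\Re\lambda-\kappa)\|v\|,\qquad v\in C^2_c .
\]
This inequality passes to the closure. So $\cA-\lambda$ is injective, its range is
closed, and its inverse is bounded on that range. It remains to prove that any
$w\in L^2$ orthogonal to the range is zero.

Such a $w$ solves the adjoint equation in the sense of distributions. After one
integration, that equation reads
\[
(dw)_x=(d_x+\beta)w+F,\qquad\text{where}\quad
F_x=\big(\overline{\lambda}-\tfrac12\beta_x-V\big)w .
\]
Since $d$ is positive and of class $C^2$, this shows successively that $w$ is
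continuous, of class $C^1$, and of class $C^2$. Fix a real $\eta\in C^2_c$ with
$\eta(0)=1$, and let $\eta_n(x)=\eta(x/n)$ for $n\ge1$. Then $\eta_n^2w\in C^2_c$, so
$\langle(\cA-\lambda)(\eta_n^2w),w\rangle=0$. Because $d$ and $\beta$ are bounded,
\eqref{id} yields
\[
(\Re\lambda)\|\eta_nw\|^2=\Re\langle\cA(\eta_n^2w),w\rangle
\le\kappa\|\eta_nw\|^2+\frac{C}{n}\|w\|^2,
\]
with $C$ independent of $n$. Letting $n\to\infty$ gives
$(\Re\lambda-\kappa)\|w\|^2\le0$, so $w=0$.
\end{proof}

\section{Spectral stability of the fronts}
\label{secstab}

Fix $a\in[a_1,a_2]$ and $\epsilon>0$. We construct an operator similar to $\cL_a$
whose energy form is at most $2\epsilon\|v\|^2$.

\subsection{Choice of the weight}

By Lemma \ref{leminfty} there is $R>0$ such that $V_a\le\epsilon$ for $|x|\ge R$.
Since $d$ is bounded, for $M>R$ large enough there is a smooth real function $\omega$
with
\[
\omega=0\ \text{ for }|x|\le R,\qquad \omega=\frac{\pi}{2}\ \text{ for }|x|\ge M,
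\qquad d\omega_x^2\le\epsilon\ \text{ on }\R .
\]
Take a smooth, compactly supported $\zeta:\R\to[0,1]$ equal to $1$ on $[-M,M]$, and
define
\[
\theta(x):=\int_0^x\frac{\zeta(y)\beta_a(y)}{2d(y)}\,dy .
\]
Then $\theta\in C^2$ and $\theta_x$ has compact support, so $\theta$ is bounded.
Multiplication by $e^\theta$ is therefore an isomorphism of $L^2$ which maps $C^2_c$
onto itself. It follows that $\cA:=e^\theta\cL_ae^{-\theta}$ has the same spectrum as
$\cL_a$. By \eqref{conj}, $\cA=\cA[\beta,V]$ with
\begin{equation}
\label{new}
\beta=(1-\zeta)\beta_a,\qquad
V=V_a-\zeta(2-\zeta)\frac{\beta_a^2}{4d}\;\le\;V_a .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Let $Q$ be the energy form of this operator $\cA$. Given $v\in C^2_c$, set
$v_1=v\cos\omega$ and $v_2=v\sin\omega$. Then $|v_1|^2+|v_2|^2=|v|^2$ and
$|\partial_xv_1|^2+|\partial_xv_2|^2=|v_x|^2+\omega_x^2|v|^2$, so that
\[
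Q(v)=Q(v_1)+Q(v_2)+\int d\omega_x^2|v|^2\,dx\le Q(v_1)+Q(v_2)+\epsilon\|v\|^2 .
\]

Differentiating the profile equation gives $\cL\varphi_x=0$. Hence
$\psi=e^{\theta+ax}\varphi_x$ is a positive $C^2$ solution of $\cA\psi=0$. The
function $v_1$ is supported in $[-M,M]$, where $\beta=0$ by \eqref{new}, so Lemma
\ref{lemlocal} gives $Q(v_1)\le0$. The function $v_2$ is supported in $\{|x|\ge R\}$,
where $V\le V_a\le\epsilon$, so $Q(v_2)\le\epsilon\|v\|^2$.

Altogether $Q(v)\le2\epsilon\|v\|^2$, and Lemma \ref{lemspec} yields
\[
\sigma(\cL)_{|L^2_a}=\sigma(\cL_a)=\sigma(\cA)
\subset\{\lambda\in\C:\Re\lambda\le2\epsilon\}.
\]
The set on the left does not depend on $\epsilon>0$, and the theorem follows. \qed

\begin{remark}[the interval of weights is exact]
\label{remsharp}
Let $a\in\R\setminus[a_1,a_2]$, so that $p(a)>0$. By Lemma \ref{lemfront} and
\eqref{phixx}, $d_x$ and $d_{xx}$ tend to zero at $+\infty$. Hence the zeroth order
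coefficient $\frac12\partial_x\beta_a+V_a$ of $\cL_a$ tends to $p(a)$ there. Take
$h\in C^2_c$ supported in $[1,2]$ with $\|h\|=1$, and let $h_n(x)=n^{-1/2}h(x/n)$.
Then $\|h_n\|=1$ and the first two derivatives of $h_n$ tend to zero in $L^2$, so
$\|(\cL_a-p(a))h_n\|\to0$. Thus the positive number $p(a)$ belongs to
$\sigma(\cL)_{|L^2_a}$.
\end{remark}

\begin{remark}[the translation mode]
The point spectrum estimate in \cite[Section 6.3]{LLP22} uses
$e^{ax}\varphi_x\in H^2$, which is deduced there from the decay rate
$\varphi_x=O(e^{-a_2x})$ at $+\infty$. The profile equation linearized at $\alpha$ has
two decaying modes, $e^{-a_1x}$ and $e^{-a_2x}$, so the faster rate does not follow
from linearization alone. This question does not arise above. The function $\psi$ is
only paired with compactly supported functions, and it need not belong to $L^2$.
\end{remark}

\end{document}
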